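\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,natbib}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\title{Random Weighted Utility:\\ A Short Proof That Three Menus Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Lin:2020} shows that random choice need not identify the distribution of non-expected utility preferences. He also shows that, for weighted utility over three prizes, joint choice across three binary menus does identify it. His proof of the latter theorem works through twelve configurations of lines in the plane. This paper gives a proof with no case analysis. Because four vectors in $\mathbb{R}^3$ are linearly dependent, some pattern of answers to any four comparisons is impossible, and one impossible pattern is enough to recover the probabilities of all the others. The argument allows ties, needs only finite additivity, and extends to any finite number of prizes.
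\end{abstract}

\section{Introduction}

Suppose that the members of a population differ in their preferences over lotteries, and that an analyst records how often each lottery is chosen from each menu. If all members maximize expected utility, these frequencies determine the distribution of preferences \citep{Gul:2006}. \citet{Lin:2020} shows that they may fail to do so for betweenness preferences \citep{Dekel:1986}, and even for weighted utility \citep{Chew:1983}. What is missing from the data is how a person's choice from one menu is related to her choice from another.

How much of this information does the analyst need? Proposition 4 of \citet{Lin:2020} gives an answer for weighted utility over three prizes: the joint distributions of choice across triples of binary menus are enough. We call this the three-menu theorem. It is the one result of that paper with a long proof, and it is our main subject. The original proof describes a preference by the point where its indifference lines meet. Four comparisons confine this point to a polygonal region, which is cut into pieces that can each be described by three comparisons. Every cut must be a line through two lotteries, and arranging this takes twelve cases.

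We give a proof that makes no cuts. Whether $p\succ q$ depends on the sign of $x\cdot(p\times q)$, where the vector $x\in\mathbb{R}^3$ describes the preference. Hence, for any $k\geq4$ comparisons, one of the $2^k$ patterns of answers never occurs. If two distributions agree on every $k-1$ of the comparisons, then their difference has the same absolute value on all $2^k$ patterns. It is zero on the impossible pattern, so it is zero on all of them. The complete proof is in Section 4.1 and uses only Section 2.

The same argument shows that with $n$ prizes, joint choice across $\binom n2$ binary menus is enough. We also show that three cannot be lowered to two in Lin's finitely additive framework. To show why joint choice is needed at all, we include short, complete verifications of his two non-uniqueness examples. Those constructions are his, and we only put them in convenient coordinates.

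The closest later work is \citet{Lin:2026}, which studies identification from ordinary random choice. It proves uniqueness for disappointment aversion. It also treats weighted utility that is monotone in stochastic dominance, where uniqueness holds with three prizes \citep[as in][Proposition 3]{Lin:2020} and fails with four or more. We add nothing to those proofs. The three-menu theorem is not among the results stated there, and we know of no earlier proof of it besides the original one.

Our ingredients are known in other settings. The bilinear form of weighted utility is the skew-symmetric representation of \citet{Fishburn:1982}. Deriving an impossible pattern from a linear dependence is the usual way to bound the Vapnik--Chervonenkis dimension of half-spaces \citep{Dudley:1978}; see \citet{Basu:2020} for this dimension in decision theory. Impossible patterns are used to lower the degree of products of indicator functions by \citet{Varchenko:1987} for hyperplane arrangements, and by \citet{Smolensky:1997} for set systems. Our induction is the dual form of that idea, which appears in the theory of null designs \citep{Frankl:1983,Chang:2025}. Our contribution is to observe that these ideas replace the whole geometric argument. We prove everything that we use.

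Section 2 sets out the model. Section 3 verifies the two examples. Section 4 proves the three-menu theorem and then examines the number of menus required. Section 5 concludes.

\section{Random Utility Model}

\subsection{Random choice and joint choice}

We use the framework of \citet{Lin:2020}. Let $W$ be a finite set of prizes and $\Delta\subset\mathbb{R}^W$ the set of probability vectors, called lotteries. A prize is identified with the lottery that yields it for sure. Except in Section 4.2, $W=\{w_1,w_2,w_3\}$. A menu is a nonempty finite subset of $\Delta$, and it is binary if it has two elements.

Fix a set $\Omega$ of complete and transitive relations on $\Delta$. For a menu $D$ and $A\subset D$, let
$$N(D,A)\coloneqq\{\succsim\ \in\Omega: A\text{ is the set of $\succsim$-best lotteries in }D\}.$$
Let $\mathcal{F}$ be the field generated by these sets. For $p\neq q$, the event $\{p\succ q\}$ equals $N(\{p,q\},\{p\})$, so it belongs to $\mathcal{F}$.

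\begin{definition}
A random utility is a finitely additive probability measure $\mu$ on $(\Omega,\mathcal{F})$. Its joint distribution of choice across the menus $D_1,\dots,D_k$ is the map
$$(A_1,\dots,A_k)\longmapsto\mu\bigl(N(D_1,A_1)\cap\dots\cap N(D_k,A_k)\bigr).$$
Its random choice correspondence is the family of these distributions with $k=1$.
\end{definition}

Summing over some of the $A_i$ gives the joint distribution across fewer menus. It therefore makes no difference whether a menu may be listed twice.

\subsection{Risk preferences}

A {\it weighted utility} preference is represented by
$$V(p)=\frac{\sum_{w}p(w)g(w)u(w)}{\sum_w p(w)g(w)}=\frac{a\cdot p}{g\cdot p},$$
where $g(w)>0$ for all $w$ and $a(w)\coloneqq g(w)u(w)$.\footnote{Negative weights give nothing new, since $g$ and $-g$ yield the same $V$. Lin excludes expected utility from the class. Theorem~\ref{main} covers both conventions.} Equivalently, $V$ is a ratio of two affine functions on $\Delta$ with positive denominator. Expected utility is the case of constant $g$.

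With three prizes, the identity $(a\cdot p)(g\cdot q)-(a\cdot q)(g\cdot p)=(a\times g)\cdot(p\times q)$ for cross products gives
\begin{equation}\label{linear}
p\succ q\iff x\cdot(p\times q)>0,\qquad\text{where }x\coloneqq a\times g\in\mathbb{R}^3.
\end{equation}
This is the only property of weighted utility needed for the three-menu theorem.

The first example uses a wider class. A {\it betweenness} preference has a best and a worst lottery among the sure prizes and satisfies the following conditions. If $p\succ q\succ r$, then $q$ is indifferent to some mixture of $p$ and $r$. A proper mixture of $p$ and $q$ is ranked strictly between them if $p\succ q$, and is indifferent to both if $p\sim q$.

\section{Non-Uniqueness of Random Utility}

\subsection{Example 1}

Following \citet[Section 3.1]{Lin:2020}, we let the upper and lower halves of an indifference map vary separately. Put $h(p)\coloneqq p(w_1)-p(w_3)$. For $s,t\in\{0,\frac12\}$, define
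$$V_{st}(p)\coloneqq\begin{cases}h(p)/(1+s\,p(w_2))&\text{if }h(p)\geq0,\\ h(p)/(1+t\,p(w_2))&\text{if }h(p)<0.\end{cases}$$
This function is continuous, with maximum $1$ at $w_1$ and minimum $-1$ at $w_3$. For $v\in[-1,1]$, the difference $V_{st}(p)-v$ has the sign of the affine function
$$p\longmapsto h(p)-v(1+r\,p(w_2)),$$
where $r=s$ if $v\geq0$ and $r=t$ otherwise. Hence $V_{st}$ represents a betweenness preference. The values of this affine function at the three prizes satisfy $1-v>-v(1+r)>-1-v$. So the preference is monotone in first-order stochastic dominance for the ranking $w_1,w_2,w_3$. The four functions $V_{st}$ are distinct, yet each equals $h$ on the edge joining $w_1$ and $w_3$, where it takes every value in $[-1,1]$. They therefore represent four distinct preferences.

If a menu contains a lottery with $h\geq0$, its set of best lotteries depends only on $s$. Otherwise that set depends only on $t$. Random choice thus depends only on the marginal distributions of $s$ and $t$. These are the same under the uniform distribution on $\{s=t\}$ and the uniform distribution on $\{s\neq t\}$, which proves the following.

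\begin{prop}[\citealp{Lin:2020}]
Two distinct random utilities over monotone betweenness preferences can have the same random choice correspondence.
\end{prop}

\subsection{Example 2}

As in \citet[Section 3.2]{Lin:2020}, we spread the meeting point of the indifference lines over a circle. Draw $\Delta$ as a triangle inside the open unit disc of $\mathbb{R}^2$, with the origin in its interior. For a unit vector $z$ and $t\in[-1,1]$, consider the weighted utility
$$V(p)=\frac{\det(z,p)}{1-t\,z\cdot p}.$$
It is an expected utility if $t=0$. Otherwise it is not, since its indifference lines meet at $z/t$. Clearing denominators shows that
\begin{equation}\label{local}
V(q)-V(p)\ \text{ has the sign of }\ \det(z-tp,\,q-p).
\end{equation}
For $r\in[0,1]$, let $\nu_r$ be the random utility in which $z$ is uniform on the unit circle and, independently, $t=\pm r$ with equal probability.

Fix $p\in A\subset D$. By (\ref{local}), the event $N(D,A)$ depends only on the direction of $z-tp$. We claim that this direction is uniformly distributed for every $r$. Write $e_\theta=(\cos\theta,\sin\theta)$ and $\beta(\theta)=\arcsin\det(e_\theta,rp)$. The ray from $\pm rp$ in the direction $e_\theta$ meets the unit circle at $e_{\theta\pm\beta(\theta)}$. Given $t=\pm r$, the direction of $z-tp$ therefore lies in the arc $[\theta_1,\theta_2]$ with probability
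$$\frac{\theta_2-\theta_1\pm\bigl(\beta(\theta_2)-\beta(\theta_1)\bigr)}{2\pi}.$$
Averaging over the sign proves the claim. So all the $\nu_r$ induce the same random choice.

To tell them apart, take lotteries $0,b,d,b+d$ with $\det(d,b)\neq0$. By (\ref{local}), $b\succ0$ if and only if $\det(z,b)>0$, and $b+d\succ d$ if and only if $\det(z,b)>t\det(d,b)$. Exactly one of these holds with probability $\frac1\pi\arcsin\bigl(r|\det(d,b)|/\|b\|\bigr)$, which is strictly increasing in $r$.

\begin{prop}[\citealp{Lin:2020}]
One random choice correspondence is induced both by a random expected utility and by a continuum of distinct random weighted utilities under which no one maximizes expected utility.
\end{prop}

\section{Uniqueness from Joint Choice}

\subsection{Three binary menus}

\begin{thm}[{\citealp[Proposition 4]{Lin:2020}}]\label{main}
Let there be three prizes, and let $\Omega$ be any set of weighted utility preferences. If two random utilities $\mu$ and $\mu'$ have the same joint distribution of choice across every three binary menus, then $\mu=\mu'$.
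\end{thm}

\begin{proof}
Take a list $(p_1,q_1),\dots,(p_k,q_k)$ of pairs of distinct lotteries. Its {\it cells} are the $2^k$ events
$$E_S\coloneqq\{\succsim\ \in\Omega:\ p_i\succ q_i\text{ for }i\in S,\ \ q_i\succsim p_i\text{ for }i\notin S\},\qquad S\subset\{1,\dots,k\}.$$
They belong to $\mathcal{F}$ and partition $\Omega$. The best lotteries in a menu are those to which nothing in the menu is strictly preferred. So every event in $\mathcal{F}$ is decided by finitely many strict comparisons, and is a union of cells of a single list. It is thus enough to show that $\delta\coloneqq\mu-\mu'$ vanishes on all cells.

We use induction on $k$. For $k\leq3$ this follows from the hypothesis, since each cell is decided by the choices from at most three binary menus. Let $k\geq4$.

{\it Some cell is empty.} The $k$ vectors $p_i\times q_i$ in $\mathbb{R}^3$ are linearly dependent. So $\sum_ic_i(p_i\times q_i)=0$ for some real numbers $c_i$, at least one of which is positive. Let $T\coloneqq\{i:c_i>0\}$. Suppose that a preference lies in $E_T$, and let $x$ be its vector in (\ref{linear}). Then $c_i\,x\cdot(p_i\times q_i)$ is positive for $i\in T$ and nonnegative for $i\notin T$. But these numbers sum to zero, a contradiction. Hence $E_T=\emptyset$, and $\delta(E_T)=0$.

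{\it The zero spreads to every cell.} If $S$ and $S'$ differ only in the index $j$, then the disjoint union $E_S\cup E_{S'}$ is a cell of the list with the $j$th pair deleted. By induction,
$$\delta(E_S)+\delta(E_{S'})=0.$$
Every $S$ can be reached from $T$ by changing one index at a time, so $\delta(E_S)=\pm\delta(E_T)=0$.
\end{proof}

Ties need no separate treatment, because $p\sim q$ just means that both $p\succ q$ and $q\succ p$ fail. Note also that the induction deletes pairs and never adds any. It therefore proves more than was stated: {\it for any finite family of binary menus, joint choice across the whole family is determined by joint choice across triples from that same family.} The original proof, in contrast, calls for data on auxiliary menus.

For an illustration, take the four pairs drawn in Section 4.2 of \citet{Lin:2020}:
\begin{align*}
p_1&=(.6,.4,0),& p_2&=(.4,.6,0),& p_3&=(.3,.7,0),& p_4&=(.2,.8,0),\\
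q_1&=(.6,0,.4),& q_2&=(0,.6,.4),& q_3&=(0,.4,.6),& q_4&=(0,.8,.2).
\end{align*}
Here $3(p_1\times q_1)-3(p_2\times q_2)-4(p_3\times q_3)+12(p_4\times q_4)=0$, so $E_{\{1,4\}}$ is empty. Let $P_I$ be the probability that $p_i\succ q_i$ for all $i\in I$. Inclusion--exclusion gives
$$P_{1234}=P_{124}+P_{134}-P_{14}.$$

\subsection{More prizes}

The number three entered the proof only as the dimension of the space containing $p\times q$. With prizes $w_1,\dots,w_n$, let $p\wedge q\in\mathbb{R}^{\binom n2}$ have coordinates $p(w_i)q(w_j)-p(w_j)q(w_i)$ for $i<j$. Expanding both sides shows that
$$(a\cdot p)(g\cdot q)-(a\cdot q)(g\cdot p)=(a\wedge g)\cdot(p\wedge q).$$
So (\ref{linear}) holds with $\wedge$ in place of $\times$. The same induction, with the hypothesis covering $k\leq\binom n2$, gives the following.

\begin{prop}
With $n\geq2$ prizes, a random weighted utility is determined by its joint distributions of choice across every $\binom n2$ binary menus.
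\end{prop}

In particular, six binary menus restore uniqueness in the four-prize setting, where \citet{Lin:2026} shows that ordinary random choice is insufficient.

\subsection{Two binary menus are not enough}

\begin{prop}\label{sharp}
Let there be three prizes, and let $\Omega$ be the set of all weighted utility preferences. There are distinct random utilities with the same joint distribution of choice across every two binary menus.
\end{prop}

\begin{proof}
We use the familiar example of three signs that are pairwise independent but have a fixed product. For $\sigma\in\{-1,1\}^3$ and $0<\varepsilon<1$, let
$$x=\sigma_1(1,-2,0)+\varepsilon\sigma_2(0,1,0)+\varepsilon^2\sigma_3(0,0,1).$$
The first two coordinates of $x$ have opposite signs, so some strictly positive $g$ is orthogonal to $x$. Then $x=a\times g$ for $a=(g\times x)/\|g\|^2$. Thus $x$ defines a preference $\succsim_{\sigma,\varepsilon}$ in $\Omega$ through (\ref{linear}).

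For $p\neq q$, put $m=p\times q\neq0$. For all small $\varepsilon$, the number
$$x\cdot m=\sigma_1(m_1-2m_2)+\varepsilon\sigma_2m_2+\varepsilon^2\sigma_3m_3$$
has the sign of its first nonzero term. The choice from $\{p,q\}$ is therefore eventually constant as $\varepsilon\to0$. It is decided by a single $\sigma_j$, where $j$ depends only on the menu. Since each $E\in\mathcal{F}$ involves finitely many comparisons, the limit $\lambda_\sigma(E)\coloneqq\lim_{\varepsilon\to0}\mathbf{1}_E(\succsim_{\sigma,\varepsilon})$ exists, and $\lambda_\sigma$ is a finitely additive probability measure.

Let $\mu_\pm$ be the average of the four $\lambda_\sigma$ with $\sigma_1\sigma_2\sigma_3=\pm1$. Under either average, any two of the signs are independent and fair. So $\mu_+$ and $\mu_-$ agree across any two binary menus. However, the comparisons
$$w_2\succ w_3,\qquad(0,\tfrac12,\tfrac12)\succ(\tfrac13,0,\tfrac23),\qquad w_1\succ w_2$$
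have $m=(1,0,0)$, $m=\frac16(2,1,-1)$ and $m=(0,0,1)$. In the limit they hold exactly when $\sigma_1=1$, $\sigma_2=1$ and $\sigma_3=1$, respectively. Their conjunction has probability $\frac14$ under $\mu_+$ and $0$ under $\mu_-$.
\end{proof}

\section{Conclusions}

The three-menu theorem holds because a weighted utility preference over three prizes answers each comparison by a linear inequality in three parameters. Any four comparisons then have an impossible pattern of answers, and an induction recovers all joint choice probabilities. The induction applies to any class of preferences in which every sufficiently long list of comparisons has an impossible pattern.

Two questions are not settled here. Proposition~\ref{sharp} uses finite additivity, so it does not say whether two binary menus suffice for countably additive random utilities. We also do not claim that $\binom n2$ is the smallest possible number of menus when $n\geq4$.

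\end{document}
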